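\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf\boldmath Master Field and Critical Exponents\\[1mm]
in All Phases of Planar $\mathcal{N}=2^*$ Theory}

\vspace{8mm}
\textbf{Abstract}\vspace{3mm}

\begin{minipage}{13cm}
We solve the large-$N$ localization matrix model of $\mathcal{N}=2^*$ super-Yang-Mills theory, in the decompactification limit, in all of its strong-coupling phases. The master field is given by a geometrically convergent series built from an explicit matrix of Bessel functions. We prove that a phase transition occurs whenever the width of the eigenvalue distribution is an integer multiple $n$ of the mass, and that there are no other transitions. At the $n$-th transition the free energy has a power singularity with exponent $1+\pi/\arccos\frac{1}{n+1}$ and with opposite amplitudes on the two sides. The exponent equals four for $n=1$ and is irrational for every $n\geq 2$.
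\end{minipage}
\end{center}

\section{Introduction}

The $\mathcal{N}=2^*$ theory is one of the few massive gauge theories that can be followed from weak to strong coupling. Localization turns its partition function on $S^4$ into a matrix integral \cite{Pestun}, and the strong-coupling limit of that integral agrees with the supergravity dual \cite{PW,BRZ}. Russo and Zarembo \cite{RZ1} discovered that at large $N$ and infinite radius the interpolation is not smooth. They solved the model for 't~Hooft couplings below $\lambda_1\approx 35.425$, where the width $2\mu$ of the eigenvalue distribution reaches the hypermultiplet mass $M$. They also gave numerical evidence for further transitions at the couplings $\lambda_n$ where $2\mu=nM$.

Several features of these transitions have been worked out since. The first one was argued to be of fourth order \cite{RZ2}, and the weak-coupling solution was extended to finite $N$ \cite{HK}. Zarembo \cite{Z} reduced the problem in the $n$-th phase to a regular integral equation and found the endpoint exponent of the density at $\lambda=\lambda_n$. The strong-coupling expansion was developed in \cite{CGZ,Z} and carried to third order by Russo, Wid\'en and Zarembo \cite{RWZ}, who found logarithmic singularities and interpreted them as traces of power laws. To our knowledge, however, no phase beyond the first has been solved at finite coupling. The critical indices of $\mu$ and of the free energy have been accessible only at $n=1$ or at large $n$. The higher transitions have also been described as being of fourth order \cite{RZ3}.

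In this paper we solve all the strong-coupling phases. The solution, eqs.~(\ref{matrix})--(\ref{density}), is a single formula which also gives every $\lambda_n$. We then show that the $\lambda_n$ are the only singular points, and that near each of them
\begin{equation}\label{summary}
 \mu-\frac{nM}{2}\propto \pm|\lambda-\lambda_n|^{\beta_n},\qquad
 F_{\rm sing}\propto\pm|\lambda-\lambda_n|^{2\beta_n+1},\qquad
 \beta_n=\frac{\pi}{2\arccos\frac{1}{n+1}}\,.
\end{equation}
Here $\pm$ is the sign of $\lambda-\lambda_n$, and the constants of proportionality are non-zero and the same on both sides. The fourth derivative of the free energy therefore has a finite jump only at the first transition, and diverges at all the others. The two exponents in (\ref{summary}) are linked by an exact relation between the free energy and the Wilson loop, eq.~(\ref{third}).

Our starting point is the planar effective action at infinite radius obtained in \cite{RZ1}, in which instantons are neglected. From there on we make no approximations and no assumptions about the form of the solution. We borrow several classical tools: the sweeping of charges from potential theory \cite{ST}, Krein's idea of differentiating a convolution equation in the length of the interval \cite{GK}, and the treatment of the resolvent in the $O(n)$ matrix model \cite{Kostov,EZ}.

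\section{$\mathcal{N}=2^*$ theory}

The theory consists of an $SU(N)$ vector multiplet and an adjoint hypermultiplet of mass $M$. Its master field is the eigenvalue density $\rho(x)$ of the vector-multiplet scalar. We set $M=1$ and use the variable
\begin{equation}
 t=\frac{8\pi^2}{\lambda}\,.
\end{equation}
A dot denotes a derivative in $t$.

On a sphere of large radius $R$ the free energy is $F=-N^2R^2(\ln R+f)$. Up to a constant independent of $\lambda$, the function $f$ is given by $f=-\min S$, where \cite{RZ1}
\begin{gather}
 S[\rho]=t\int dx\,\rho(x)\,x^2-\iint dx\,dy\,\rho(x)\rho(y)V(x-y),\label{action}\\
 V(x)=\tfrac14(x+1)^2\ln(x+1)^2+\tfrac14(x-1)^2\ln(x-1)^2-\tfrac12x^2\ln x^2 .
\end{gather}
We take the minimum over all probability measures with finite second moment. The upper endpoint $\mu$ of the support governs large Wilson loops: $\ln W(C)\simeq\mu\cdot{\rm length}(C)$.

For $\mu<1/2$ the solution of \cite{RZ1} gives, with $p={\rm e}^{-t}$,
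\begin{align}
 f&=2\sum_{k\geq1}\ln\big(1-(-p)^k\big)=2p-3p^2+\tfrac83p^3-\tfrac72p^4+\tfrac{12}{5}p^5-4p^6+\ldots,\label{fweak}\\
 \mu&=\sqrt p\,\big(2-4p-16p^3-58p^4-324p^5+\ldots\big).\label{muweak}
\end{align}
At large $\lambda$ it is known that \cite{BRZ,CGZ,Z,RWZ}
\begin{equation}\label{known}
 \mu=\frac{\sqrt\lambda}{2\pi}-\frac12+O(\lambda^{-1/2}),\qquad
 \langle x^2\rangle=\frac{\lambda}{16\pi^2}-\frac1{12}+O(\lambda^{-1/2}).
\end{equation}
We use these results as checks, and in sec.~\ref{sec:order} to fix the amplitude of the first transition.

\section{Saddle-point equations}

We first show that the action has a unique minimum, that it is supported on one interval, and that $\mu$ is a good coordinate on the whole phase diagram. The positivity estimate obtained on the way will later select the critical exponent.

\subsection{Electrostatic formulation}\label{sec:el}

The second derivative of $V$ and its Fourier transform are
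\begin{equation}
 L(x)=V''(x)=\ln\Big|1-\frac1{x^2}\Big|,\qquad \hat L(\omega)=\frac{4\pi\sin^2(\omega/2)}{|\omega|}\,.
\end{equation}
A stationary density supported on $I=[-\mu,\mu]$ must obey
\begin{equation}\label{saddle}
 (L*\rho)(x)=t\qquad(|x|<\mu).
\end{equation}
We regard $\mu$ as given and $t$ as unknown.

Let $\HH_\mu$ be the space of real distributions of Sobolev class $H^{-1/2}$ supported in $I$. It contains all densities with integrable power singularities. Smooth functions supported in the open interval are dense in it, as one sees by contracting and mollifying. For a neutral distribution, $\int\sigma=0$, define the Coulomb energy
\begin{equation}\label{coulomb}
 \|\sigma\|^2=-\iint dx\,dy\,\sigma(x)\sigma(y)\ln|x-y|=\int_0^\infty\frac{d\omega}{\omega}\,|\hat\sigma(\omega)|^2 .
\end{equation}
For supports in a fixed bounded set this norm is equivalent to the Sobolev norm. If $T$ is the shift $T\rho(x)=\rho(x-1)$, then
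\begin{equation}\label{energy}
 E(\rho,\rho)\equiv\iint dx\,dy\,\rho(x)\rho(y)L(x-y)=\|(1-T)\rho\|^2 .
\end{equation}
Conversely, $\rho$ is recovered from $\sum_{j=0}^{J-1}T^j(1-T)\rho=\rho-T^J\rho$, with $J>2\mu+1$, by multiplying with a smooth cutoff. Hence $E$ is a scalar product on $\HH_\mu$ equivalent to the Sobolev one.

By the Riesz theorem, for any Lipschitz function $q$ the equation $L*\eta=q$ on $(-\mu,\mu)$ has exactly one solution in $\HH_\mu$, which depends continuously on $q$. For fixed $q$ it also depends continuously on $\mu$, at every $\mu$. Indeed, the solution on a smaller interval is the $E$-orthogonal projection of the solution on a larger one, and $\HH_\mu$ is both the intersection of the larger spaces and the closure of the union of the smaller ones.

The solution for $q=1$ is even and has charge $\int\eta=E(\eta,\eta)>0$. Normalizing it gives the unique solution $\rho_\mu$, $t(\mu)$ of (\ref{saddle}) with unit charge. It satisfies
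\begin{equation}\label{variational}
 E(\rho_\mu,\eta)=t(\mu)\int\eta\quad(\eta\in\HH_\mu),\qquad
 t(\mu)=\min_{\rho\in\HH_\mu,\ \int\rho=1}E(\rho,\rho).
\end{equation}
In particular $t(\mu)$ is continuous and non-increasing.

\subsection{Positivity}

For a compactly supported $\eta\in H^{-1/2}$, let $\BB\eta$ be the element of $\HH_\mu$ with the same charge that is closest to $\eta$ in the norm (\ref{coulomb}). On positive measures the linear map $\BB$ is the classical sweeping onto $I$ \cite{ST}. It leaves the charge on $I$ in place, and replaces a unit charge at $|y|=\mu\cosh\theta_y>\mu$ by the probability density
\begin{equation}\label{sweep}
 \omega_y(x)=\frac{\sqrt{y^2-\mu^2}}{\pi|y-x|\sqrt{\mu^2-x^2}}\,.
\end{equation}
The potential $-\ln|\cdot|*(\omega_y-\delta_y)$ equals $\theta_y-g(x,y)$, where $g\geq0$ is the Dirichlet Green function of $\mathbb{C}\setminus I$.

The operator $P=\frac14\BB(2+T+T^{-1})$ acts on $\HH_\mu$ and preserves charge and positivity. By (\ref{variational}), $(2-T-T^{-1})\rho_\mu$ is Coulomb-orthogonal to all neutral elements of $\HH_\mu$. Therefore
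\begin{equation}\label{fixed}
 \BB(2-T-T^{-1})\rho_\mu=0,\qquad\text{that is,}\qquad P\rho_\mu=\rho_\mu .
\end{equation}
On neutral elements $P$ is symmetric in the Coulomb product, with quadratic form $\|\sigma\|^2-\frac14E(\sigma,\sigma)$. Since $C\|\sigma\|^2\leq E(\sigma,\sigma)\leq4\|\sigma\|^2$ with $C>0$, it is a strict contraction there. So $P^j\rho\to\rho_\mu$ for any smooth probability density $\rho$ on $I$, and $\rho_\mu$ is positive.

Let $h\geq0$ be the part of $(T+T^{-1})\rho_\mu$ that lies outside $I$. Then (\ref{fixed}) reads
\begin{equation}\label{heq}
 (2-T-T^{-1})\rho_\mu=\BB h-h .
\end{equation}
This is a form of the integral equation used in \cite{Z,RWZ}. What we add is the sign of $h$. The left-hand side cannot vanish identically, so $h\neq0$. On $I$ we have $2\rho_\mu\geq\BB h$, and (\ref{sweep}) gives
\begin{equation}\label{lower}
 \rho_\mu(x)\geq\frac{C_\mu}{\sqrt{\mu^2-x^2}}\,,\qquad C_\mu>0,
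\end{equation}
for every $\mu$, critical or not. Taking the potential of (\ref{heq}) we find
\begin{equation}\label{outside}
 t(\mu)=\int dy\,h(y)\,\theta_y,\qquad L*\rho_\mu\leq t(\mu)\quad\text{on the whole real line}.
\end{equation}
The second moment of $\delta_y-\omega_y$ is $\frac12\mu^2\sinh2\theta_y$. The second moment of (\ref{heq}) thus gives
\begin{equation}\label{upper}
 2=\frac{\mu^2}{2}\int dy\,h(y)\sinh 2\theta_y>\mu^2\,t(\mu).
\end{equation}

\subsection{The minimum of the action}

Set $t=t(\mu)$ in (\ref{action}) and write an arbitrary probability measure as $\rho_\mu+\eta$. From $V(x)=\int\frac{d\omega}{2\pi}\hat L(\omega)(1-\cos\omega x)/\omega^2$ we get
\begin{equation}
 S[\rho_\mu+\eta]-S[\rho_\mu]=\int dx\,\eta\,V_{\rm eff}+\int\frac{d\omega}{2\pi}\,\frac{\hat L}{\omega^2}\,|\hat\eta|^2,\qquad
 V_{\rm eff}=tx^2-2V*\rho_\mu .
\end{equation}
The function $V_{\rm eff}$ is even. By (\ref{saddle}) and (\ref{outside}) it is constant on $I$ and convex everywhere. Since $\eta$ is neutral and non-negative outside $I$, the first term is non-negative. The second is positive unless $\eta=0$. Hence $\rho_\mu$ is the unique global minimum.

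By (\ref{lower}) the support of $\rho_\mu$ is all of $I$, so two different $\mu$ cannot correspond to the same $t$. Moreover $t(\mu)\to0$ at large $\mu$ by (\ref{upper}), while $t(\mu)\geq L(2\mu)\to\infty$ at small $\mu$. We conclude that $\mu(\lambda)$ is a continuous, strictly increasing map of $(0,\infty)$ onto itself. For each $n\geq1$ there is exactly one coupling $\lambda_n$ with $2\mu=n$.

\section{Solving the matrix model}

\subsection{Solution in Bessel functions}

The resonances that make $\rho$ irregular can be traded for linear constraints. For an even $\rho\in\HH_\mu$ define
\begin{equation}
 \phi(x)=\int_{x-1/2}^{x+1/2}dy\,\rho(y),\qquad
 \hat\phi(\omega)=\frac{\sin(\omega/2)}{\omega/2}\,\hat\rho(\omega),\qquad a=\mu+\frac12\,.
\end{equation}
The function $\phi$ is supported on $[-a,a]$, and
\begin{equation}\label{constraints}
 E(\rho,\rho)=\int_0^\infty d\omega\,\omega\,\hat\phi(\omega)^2,\qquad
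 \hat\phi(0)=\int\rho,\qquad \hat\phi(2\pi k)=0\quad(k\geq1).
\end{equation}
Every even $\phi$ on $[-a,a]$ with finite energy and with these zeros arises in this way. Indeed, Poisson summation gives $\sum_{j\in\mathbb Z}T^j\phi'=0$. The density
\begin{equation}\label{rhophi}
 \rho(x)=\sum_{j\geq0}\phi'\big(x-j-\tfrac12\big)=-\sum_{j<0}\phi'\big(x-j-\tfrac12\big)
\end{equation}
then vanishes for $x<-\mu$ by the first expression and for $x>\mu$ by the second.

The energy in (\ref{constraints}) is the squared $L^2$ norm of a radial function in two dimensions. By the Paley--Wiener theorem in the plane, the even functions $\phi$ of finite energy supported on $[-a,a]$ are precisely those with
\begin{equation}
 \hat\phi(\omega)=\int_0^a dr\,r\,\Psi(r)J_0(\omega r),\qquad \Psi\in L^2([0,a],r\,dr),
\end{equation}
and then $E=\int_0^a dr\,r\,\Psi^2$. The problem (\ref{variational}) now asks for the shortest vector $\Psi$ that is orthogonal to all $J_0(2\pi kr)$, $k\geq1$, and has unit overlap with the constant $1$. Let $\Phi$ be the component of $1$ orthogonal to all these Bessel functions. The answer is
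\begin{equation}\label{projection}
 \Psi=t\,\Phi,\qquad \frac1t=\int_0^a dr\,r\,\Phi^2\leq\frac{a^2}{2}\,.
\end{equation}
Together with (\ref{upper}) this already gives, at any coupling,
\begin{equation}\label{bounds}
 \frac{\sqrt\lambda}{2\pi}-\frac12\leq\mu<\frac{\sqrt\lambda}{2\pi}\,,\qquad \pi^2n^2<\lambda_n\leq\pi^2(n+1)^2 .
\end{equation}
The exact coefficient in the perimeter law thus always lies between the classical \cite{BRZ} and the one-loop \cite{CMZ} string results.

To carry out the projection, introduce moduli $m_k>0$ and phases $\vartheta_k$ by
\begin{equation}
 J_0(2\pi ka)+iJ_1(2\pi ka)=m_k\,{\rm e}^{i\vartheta_k}.
\end{equation}
Lommel's integrals \cite{Watson} give $\int_0^a dr\,rJ_0(2\pi kr)^2=a^2m_k^2/2$ and, for $k\neq l$,
\begin{equation}
 \int_0^a dr\,rJ_0(2\pi kr)J_0(2\pi lr)=\frac{a\,m_km_l}{2\pi}\,
 \frac{k\sin\vartheta_k\cos\vartheta_l-l\cos\vartheta_k\sin\vartheta_l}{k^2-l^2}\,.
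\end{equation}
After normalization, the functions with $k\geq1$ have the Gram matrix $1+\mathsf K$, and their overlaps with the normalized constant are $s_k/\pi a$, where
\begin{equation}\label{matrix}
 \mathsf K_{kl}=\frac{1}{2\pi a}\left[\frac{\sin(\vartheta_k-\vartheta_l)}{k-l}+\frac{\sin(\vartheta_k+\vartheta_l)}{k+l}\right],\qquad
 \mathsf K_{kk}=0,\qquad s_k=\frac{\sin\vartheta_k}{k}\,.
\end{equation}
We show below that $1+\mathsf K$ is invertible on $\ell^2$. With $\gamma=(1+\mathsf K)^{-1}s$, eq.~(\ref{projection}) becomes
\begin{equation}\label{solution}
 \boxed{\ \lambda=4\pi^2a^2-4\,s\cdot\frac{1}{1+\mathsf K}\,s
 =4\pi^2a^2-4\sum_{j=0}^\infty(-1)^j\,s\cdot\mathsf K^js\ }
\end{equation}
and the master field is given by (\ref{rhophi}) with
\begin{equation}\label{density}
 \phi(x)=\frac t\pi\int_{|x|}^a\frac{dr\,r\,\Phi(r)}{\sqrt{r^2-x^2}}\,,\qquad
 \Phi(r)=1-\frac1{\pi a}\sum_{k\geq1}\frac{\gamma_k}{m_k}\,J_0(2\pi kr).
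\end{equation}
The critical coupling $\lambda_n$ is the value of (\ref{solution}) at $a=(n+1)/2$. Matrices of Bessel functions are also familiar from superconformal $\mathcal N=2$ theories \cite{BBGHL}, although the matrix here is a different one.

It remains to bound $\mathsf K$. Let $\mathsf H_{kl}=k/(k^2-l^2)$ for $k\neq l$ and $\mathsf H_{kk}=0$. Hilbert's inequality \cite{HLP} states that the matrix $1/(k-l)$ with zero diagonal has norm $\pi$ on $\ell^2(\mathbb Z)$. On even sequences vanishing at $0$ it acts as $2\mathsf H+\mathop{\rm diag}(1/2k)$, so $\|\mathsf H\|\leq\frac\pi2+\frac14$. For any real vector $\xi$,
\begin{equation}
 |\xi\cdot\mathsf K\xi|=\frac{2}{\pi a}\Big|\sum_{k,l}\xi_k\sin\vartheta_k\,\mathsf H_{kl}\,\xi_l\cos\vartheta_l\Big|
 \leq\kappa\,|\xi|^2,\qquad \kappa=\frac{2\pi+1}{4\pi a}\,.
\end{equation}
The series (\ref{solution}) therefore converges for all $\mu>1/4\pi$. Keeping its first $J$ terms leaves an error of at most $\frac{2\pi^2}{3}\kappa^J/(1-\kappa)$. In all strong-coupling phases, and at all critical points, $\kappa<0.58$. The range of validity overlaps with that of the weak-coupling solution of \cite{RZ1}, so the two together cover every $\lambda$.

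\subsection{Strong coupling}

Since $\|\mathsf K\|=O(1/a)$, the strong-coupling expansion follows with controlled errors from the Bessel asymptotics
\begin{equation}
 \vartheta_k=x-\frac\pi4+\frac{1+2\sin2x}{8x}+O(x^{-2})\pmod{2\pi},\qquad x=2\pi ka .
\end{equation}
The term $j=0$ in (\ref{solution}) gives
\begin{equation}\label{clausen}
 \lambda=4\pi^2a^2-\frac{\pi^2}{3}+2\sum_{k\geq1}\frac{\sin4\pi ka}{k^2}+O(1/a).
\end{equation}
This is the order reached in \cite{RWZ}.

At $2a=n+1$ the next order is equally simple. Here $\sin^2\vartheta_k=\frac12-\frac{1}{16\pi ka}+O(a^{-2})$. Off the diagonal, $\mathsf K_{kl}=-(-1)^{(n+1)(k+l)}/[2\pi a(k+l)]$, up to an operator of norm $O(a^{-2})$. Using $\sum_{k\neq l}1/[kl(k+l)]=\frac32\zeta(3)$ we find
\begin{equation}\label{lambdan}
 \lambda_n=\pi^2(n+1)^2-\frac{\pi^2}{3}-\frac{5\zeta(3)}{2\pi(n+1)}+O(n^{-2}).
\end{equation}
Even at $n=1$ these three terms give $35.71$, within one percent of the exact value. For $n=2,3$ they give $85.2$ and $154.4$, about three percent above the numerical estimates $83$ and $150$ of \cite{RZ1}.

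Expanding $\hat\phi$ at $\omega=0$ gives $\langle x^2\rangle+\frac1{12}=\frac t2\int_0^a dr\,r^3\Phi$. Since $\int_0^a dr\,r(a^2-r^2)J_0(\omega r)=2a^2J_2(\omega a)/\omega^2$, we obtain the exact formula
\begin{equation}\label{x2}
 \langle x^2\rangle=\frac1{2t}-\frac1{12}+\frac{ta}{4\pi^3}\sum_{k\geq1}\frac{\gamma_kJ_2(2\pi ka)}{k^2m_k}-\frac t2\Big(\frac{a^2}{2}-\frac1t\Big)^2 .
\end{equation}
At large $a$ we have $\gamma=s+O(1/a)$ and $J_2(2\pi ka)/m_k=-\cos\vartheta_k+O(1/a)$, so
\begin{equation}
 \langle x^2\rangle=\frac{\lambda}{16\pi^2}-\frac1{12}+\frac{1}{2\pi^2\sqrt\lambda}\sum_{k\geq1}\frac{\cos(2k\sqrt\lambda)}{k^3}+O(1/\lambda).
\end{equation}
The first two terms reproduce (\ref{known}). The third is the first one in which this observable feels the phase transitions.

\subsection{Free energy}\label{sec:free}

The minimum of (\ref{action}) is unique and continuous in $t$, so $\dot f=-\langle x^2\rangle$. Eq.~(\ref{x2}) thus gives the free energy by one integration. We now show that $f$ is analytic inside each phase, and relate it to $\mu$.

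Suppose $2\mu$ is not an integer. Then there is a smooth odd function $v(x)$ of period one that equals $1$ near $x=\mu$. For small $\delta$ the map $x\mapsto x+\delta v(x)$ commutes with $T$ and transports $\HH_\mu$ onto $\HH_{\mu+\delta}$, preserving charge. By (\ref{energy}), the image of $\eta$ has the energy
\begin{equation}
 E(\eta,\eta)-\iint dx\,dy\,\sigma(x)\sigma(y)\ln\Big(1+\delta\,\frac{v(x)-v(y)}{x-y}\Big),\qquad\sigma=(1-T)\eta .
\end{equation}
The extra kernel is smooth in $x,y$ and analytic in $\delta$. We are therefore solving a linear equation with an invertible operator that depends analytically on $\delta$, on the fixed space $\HH_\mu$. It follows that $t(\mu+\delta)$ and the preimage of $\rho_{\mu+\delta}$ are analytic in $\delta$, and so are all moments of the density. The same argument applies to the odd solution $\psi\in\HH_\mu$ of
\begin{equation}\label{psi}
 (L*\psi)(x)=x\qquad(|x|<\mu).
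\end{equation}

The $\delta$-derivatives of the two preimages are neutral elements of $\HH_\mu$. They are thus $x$-derivatives of square-integrable functions $\ell_1,\ell_2$ supported in $I$, and
\begin{equation}
 \partial_\mu\rho=\partial_x(\ell_1-v\rho),\qquad \partial_\mu\psi=\partial_x(\ell_2-v\psi).
\end{equation}
Both brackets belong to $\HH_\mu$, the first being odd and the second even. Differentiating (\ref{saddle}) and (\ref{psi}) in $\mu$ shows that their convolutions with $L$ equal $t'(\mu)x$ and a constant, respectively. By uniqueness,
\begin{equation}
 \ell_1-v\rho=t'\psi,\qquad \ell_2-v\psi=C\rho
\end{equation}
for some number $C$. Eliminating $\psi$, we see that $(1-Ct')\rho$ is square-integrable near $x=\mu$. By (\ref{lower}), $\rho$ itself is not. Hence $Ct'=1$.

In particular $t'\neq0$, so \emph{$\mu$ and $f$ are real-analytic in $\lambda$ away from the points $\lambda_n$}. We have also found that $\partial_t\rho=\partial_x\psi$ and $\partial_t\psi=\dot\mu^2\partial_x\rho$, a system of Krein's type \cite{GK}. The master field thus obeys a wave equation in which the inverse coupling is the time:
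\begin{equation}
 \partial_t^2\rho=\dot\mu^2\,\partial_x^2\rho .
\end{equation}
Taking second moments gives $\ddot f=2\int dx\,x\psi$ and
\begin{equation}\label{third}
 \boxed{\ \frac{d^3f}{dt^3}=-2\Big(\frac{d\mu}{dt}\Big)^2\ }
\end{equation}
Since $\rho$ and $\psi$ are continuous at every $\mu$ (sec.~\ref{sec:el}), $f$, $\dot f$ and $\ddot f$ are continuous across all $\lambda_n$. As a check, the two series (\ref{fweak}) and (\ref{muweak}) give the same expansion for $-\dddot f$ and for $2\dot\mu^2$:
\begin{equation}
 2p-24p^2+72p^3-224p^4+300p^5-864p^6+\ldots
\end{equation}

\section{Phase transitions}

We now fix $n\geq1$ and set
\begin{equation}
 \mu=\frac n2+\epsilon,\qquad \cos\pi\nu=\frac1{n+1}\,,\qquad \frac13\leq\nu<\frac12\,.
\end{equation}
The parameter $\epsilon$ can have either sign, with $|\epsilon|<1/2$.

\subsection{Solution near the endpoint}

Let $G(z)=\int dy\,\rho(y)/(z-y)$ and $Q(z)=2G(z)-G(z+1)-G(z-1)$. The resolvent $G$ is odd. It is locally square-integrable in the complex plane, by Plancherel's theorem and $\rho\in H^{-1/2}$. Boundary values on the real axis will be understood as distributions. In this sense $(L*\rho)'=-\re Q$, so $\re Q=0$ on $(-\mu,\mu)$.

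The two endpoints are connected by a chain of $n-1$ resonances. These can be eliminated with the linear weights that appear in \cite{Z}. For $|z|<1/2$ define
\begin{equation}\label{udef}
 u(z)=G\Big(\frac n2+z\Big)-\frac{n+1}{n+2}\,G\Big(\frac n2+1+z\Big)+\frac1{n+2}\,G\Big(\frac n2+1-z\Big).
\end{equation}
The last two terms are analytic in this disc, so $\rho(\frac n2+x)=-\frac1\pi\im u(x+i0)$. Summation by parts and the oddness of $G$ give
\begin{equation}
 \sum_{j=0}^{n-1}(n-j)\,Q\Big(\frac n2-j+z\Big)=(n+1)u(z)+u(-z).
\end{equation}
For real $z$ the points with $j\geq1$ lie inside the support, so these terms are purely imaginary. Therefore
\begin{equation}\label{ReQ}
 \re Q\Big(\frac n2+x\Big)=\frac{n+1}{n}\re\big[u(x)+\cos\pi\nu\;u(-x)\big],
\end{equation}
and we obtain a closed boundary problem for $u$:
\begin{equation}\label{RH}
 \im u(x)=0\quad(x>\epsilon),\qquad \re\big[u(x)+\cos\pi\nu\;u(-x)\big]=0\quad(x<\epsilon).
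\end{equation}
For $\epsilon<0$ this is the homogeneous equation of the $O(\mathsf n)$ matrix model with $|\mathsf n|=2/(n+1)$ \cite{Kostov,EZ}. For $\epsilon>0$ the cut overlaps with its mirror image. Imposing the second condition at both $x$ and $-x$ then shows that $\re u=0$ on the overlap.

Both cases are solved by the same formulas. Introduce
\begin{equation}\label{XY}
 X=\sgn\epsilon\,\Big|\frac\epsilon2\Big|^{2\nu},\qquad Y=\sgn\epsilon\,\Big|\frac\epsilon2\Big|^{2-2\nu},\qquad \epsilon^2=4XY .
\end{equation}
In the upper half-plane let $\Delta=\sqrt{z^2-\epsilon^2}$, with $\Delta\sim z$ at infinity, and $w=(z+\Delta)/2$, with $0<\arg w<\pi$. Define
\begin{equation}\label{u12}
 u_1=\frac{w^\nu+Xw^{-\nu}}{\Delta}\,,\qquad u_2=w^{1-\nu}-Yw^{\nu-1},
\end{equation}
and extend these functions to the lower half-plane by complex conjugation. Then $z\to-z$ acts as $w\to{\rm e}^{-i\pi}w$, $\Delta\to-\Delta$.

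Both functions satisfy (\ref{RH}). For $x>|\epsilon|$ they are real. For $x<-|\epsilon|$ we have $\arg w=\pi$, which gives $\re u_i(x)=-\cos\pi\nu\,u_i(-x)$. For $|x|<|\epsilon|$ we have $|w|=|\epsilon|/2$ and $\Delta$ is imaginary, so both functions are imaginary if $\epsilon>0$ and real if $\epsilon<0$. Their Wronskian is
\begin{equation}
 u_1(z)u_2(-z)-u_1(-z)u_2(z)=-2i\sin\pi\nu\;\frac z\Delta\qquad(\im z>0).
\end{equation}

We claim that
\begin{equation}\label{local}
 u(z)=A(z)u_1(z)+B(z)u_2(z),
\end{equation}
where $A$ and $B$ are even, holomorphic for $|z|<1/2$, and real on the real axis. To see this, define $A$ and $B$ off the real axis by solving (\ref{local}) together with its image under $z\to-z$. For $\im z>0$ this gives
\begin{equation}\label{AB}
 \begin{pmatrix}A\\B\end{pmatrix}=\frac{i\Delta}{2z\sin\pi\nu}
 \begin{pmatrix}u_2(-z)&-u_2(z)\\-u_1(-z)&u_1(z)\end{pmatrix}
 \begin{pmatrix}u(z)\\u(-z)\end{pmatrix}.
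\end{equation}
The points $\pm\epsilon$ divide the real axis into intervals. On each of them, (\ref{RH}) and its mirror image say that the vector $(u(z),u(-z))$ jumps by a constant matrix. The vectors built from $u_1$ and $u_2$ have the same jumps, so $A$ and $B$ have none. They can be singular only at $z=0,\pm\epsilon$. But $\Delta u_{1,2}$ are bounded, so $zA$ and $zB$ are locally square-integrable and their isolated singularities are removable. Being odd, $zA$ and $zB$ vanish at the origin. This proves (\ref{local}), including the case $\epsilon=0$. Eq.~(\ref{AB}) also shows that $A$ and $B$ depend continuously on $\epsilon$, because $\rho_\mu$ does.

At the critical point itself, (\ref{local}) gives
\begin{equation}
 \rho\Big(\frac n2-\xi\Big)=\frac{\sin\pi\nu}{\pi}\big[A(\xi)\,\xi^{\nu-1}-B(\xi)\,\xi^{1-\nu}\big].
\end{equation}
The exponent $1-\nu=\frac12+\frac1\pi\arcsin\frac1{n+1}$ is the one found in \cite{Z} from a power-law ansatz. If $A(0)$ were zero, then $A=O(\xi^2)$ and the density would vanish at the endpoint, contradicting (\ref{lower}). Hence
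\begin{equation}\label{An}
 A_n\equiv A(0)\big|_{\epsilon=0}>0 .
\end{equation}

\subsection{Critical exponents}

For $\epsilon\neq0$, eqs.~(\ref{u12}) and (\ref{local}) give $u\simeq D/\sqrt{z-\epsilon}$ at the endpoint. Thus, as $\xi\to0^+$,
\begin{equation}
 \rho(\mu-\xi)\simeq\frac{D}{\pi\sqrt\xi}\,,\qquad \re Q(\mu+\xi)\simeq\frac{\tilde D}{\sqrt\xi}\,,
\end{equation}
where $\tilde D$ follows from (\ref{ReQ}). If $\epsilon<0$, the term $u(-x)$ is regular at $x=\epsilon$. If $\epsilon>0$, then $\re u(-x)=-\cos\pi\nu\,u(x)$ for $x>\epsilon$. The result is
\begin{equation}
 \begin{aligned}
 \epsilon<0:&\qquad D=\sin\pi\nu\,A(\epsilon)\Big|\frac\epsilon2\Big|^{\nu-\frac12},&\qquad\tilde D&=\frac{n+1}{n}\,D,\\
 \epsilon>0:&\qquad D=A(\epsilon)\Big|\frac\epsilon2\Big|^{\nu-\frac12},&\qquad\tilde D&=\frac{n+1}{n}\sin^2\pi\nu\,D .
 \end{aligned}
\end{equation}
The product $D\tilde D$ is given by the same expression on both sides of the transition.

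This product determines $t'(\mu)$. For $\mu'>\mu$, eq.~(\ref{variational}) gives $E(\rho_{\mu'},\rho_\mu)=t(\mu')$, and therefore
\begin{equation}
 t(\mu)-t(\mu')=2\int_\mu^{\mu'}dx\,\rho_{\mu'}(x)\big[t(\mu)-(L*\rho_\mu)(x)\big].
\end{equation}
As $\mu'\to\mu$, the density behaves as $D/(\pi\sqrt{\mu'-x})$ and the bracket as $2\tilde D\sqrt{x-\mu}$. The right-hand side is then $2D\tilde D(\mu'-\mu)$ to leading order. Using $\sin^2\pi\nu=n(n+2)/(n+1)^2$, we arrive at the exact relation
\begin{equation}\label{dtdmu}
 \frac{dt}{d\mu}=-\frac{2(n+2)}{n+1}\,A(\epsilon)^2\,\Big|\frac\epsilon2\Big|^{2\nu-1}.
\end{equation}

Let $\tau=t_n-t$, where $t_n=8\pi^2/\lambda_n$, so that $\tau>0$ on the strong-coupling side. By continuity and (\ref{An}), $A(\epsilon)\to A_n>0$ as $\epsilon\to0$. Integrating (\ref{dtdmu}) gives
\begin{equation}\label{mucrit}
 \mu-\frac n2\simeq b_n\sgn\tau\,|\tau|^{\beta_n},\qquad \beta_n=\frac1{2\nu}\,,\qquad
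 b_n=2\left[\frac{(n+1)\nu}{2(n+2)A_n^2}\right]^{\beta_n},
\end{equation}
and (\ref{dtdmu}) itself gives $\dot\mu^2\simeq\beta_n^2b_n^2|\tau|^{2\beta_n-2}$. We insert this into (\ref{third}) and integrate three times. The integration constants agree on the two sides, because $f$, $\dot f$ and $\ddot f$ are continuous. Hence
\begin{equation}\label{fcrit}
 \boxed{\ f-f(t_n)+\dot f(t_n)\,\tau-\tfrac12\ddot f(t_n)\,\tau^2\simeq\frac{\beta_nb_n^2}{4\beta_n^2-1}\,\sgn\tau\,|\tau|^{2\beta_n+1}\ }
\end{equation}
This establishes (\ref{summary}). Since $b_n\neq0$, the free energy is singular at every $\lambda_n$.

The corrections can be described to all orders. We show in appendix~\ref{app} that, for small $\epsilon$, both $t$ and $f$ are convergent power series in the variables $X$ and $Y$ of (\ref{XY}), \emph{with the same coefficients on the two sides of the transition}. In particular, the relative errors in (\ref{mucrit}) and (\ref{fcrit}) are $O(\tau)$, and these formulas may be differentiated.

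\subsection{Order of the transitions}\label{sec:order}

The first few exponents are
\begin{equation}
 \begin{array}{c|cccc}
 n&1&2&3&\to\infty\\\hline
 \beta_n&3/2&1.276\ldots&1.191\ldots&1+\frac{2}{\pi n}+\ldots\\
 2\beta_n+1&4&3.552\ldots&3.383\ldots&3+\frac{4}{\pi n}+\ldots
 \end{array}
\end{equation}
The only rational values of the cosine at rational multiples of $\pi$ are $0,\pm\frac12,\pm1$ \cite{Niven}, so all exponents with $n\geq2$ are irrational. Since $\beta_n>1$, the third derivative $\dddot f$ is continuous and vanishes at each critical point, and (\ref{third}) holds for all $\lambda$. By sec.~\ref{sec:free}, $\dddot f$ vanishes nowhere else. For $n\geq2$ the fourth derivative diverges on both sides as $|\tau|^{2\beta_n-3}$.

For $n=1$, eq.~(\ref{fcrit}) says that the fourth derivative tends to $\frac92b_1^2\sgn\tau$, so its jump is fixed by the weak-coupling side alone. There $1-12\dot f$ is the Eisenstein series $E_2(-p)$ \cite{RZ1}. The Chazy equation for $E_2$, a consequence of Ramanujan's identities, takes the form
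\begin{equation}
 \ddddot f=(12\dot f-1)\dddot f-18\ddot f^{\,2}\qquad(\lambda<\lambda_1).
\end{equation}
Setting $\dddot f=0$ at the critical point, we get
\begin{equation}
 b_1=2\ddot f(t_1),\qquad
 \ddddot f\,\big|_{\lambda_1+0}=-\ddddot f\,\big|_{\lambda_1-0}=18\,\ddot f(t_1)^2 .
\end{equation}
The first few terms of (\ref{fweak}) at $p\approx0.10765$ give $\ddot f(t_1)\approx0.099$.

The exponent can be checked at large $n$ against the independent expansion (\ref{clausen}). There $2\nu-1\simeq-1/\pi a$, and expanding the power law $8\pi^2a\,\epsilon|\epsilon|^{2\nu-1}$ in $1/a$ produces the term $-8\pi\epsilon\ln|\epsilon|$. This is exactly the singularity of the sum in (\ref{clausen}). The logarithms of the strong-coupling expansion thus exponentiate, as proposed in \cite{RWZ}.

\section{Conclusions}

We have determined the planar master field of $\mathcal N=2^*$ theory in all strong-coupling phases, and proved the phase structure conjectured in \cite{RZ1}. There is one transition at each resonance $2\mu=nM$, and the free energy is analytic everywhere else. No two transitions have the same exponent. The reason is that the two endpoints of the distribution interact through a chain of $n$ massless hypermultiplets, which dilutes their coupling to $1/(n+1)$. The endpoint problem is then that of an $O(\mathsf n)$ model, whose exponents vary continuously with this coupling.

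Our solution is a convergent series, and we do not know whether it can be summed in terms of classical functions beyond the first phase. The amplitudes $b_n$ with $n\geq2$ are shown to be finite and positive, but we have no closed form for them. It would also be interesting to understand the relation (\ref{third}) in the dual string theory. It connects the free energy of the background to the tension of a probe string, and holds to all orders in $1/\sqrt\lambda$.

\appendix
\section{Convergent expansion at a critical point}\label{app}

We show that the pair $\mathbf A=(A,B)$ in (\ref{local}) is analytic in $X$ and $Y$. The method is to replace the singular part of $\rho_\mu$ by its critical counterpart, and to treat the mismatch as a source in the problem with $\mu=n/2$.

Take $r=1/8$ and $|\epsilon|<r/4$. Let $\mathcal X$ be the Banach space of pairs of even, bounded holomorphic functions on $|z|<r$ that are real on the real axis. We call a family of vectors or bounded operators \emph{regular} if it is a norm-convergent power series in $X,Y$ near the origin. Since $\epsilon^2=4XY$, the functions $u_1$, $u_2$ and $\Delta$ are regular, in the supremum norm, on each half of the annulus $r/2\leq|z|\leq1/2$.

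Let $\chi$ be a smooth radial cutoff, equal to $1$ for $|z|\leq r/2$ and supported in $|z|<r$. For any $\mathbf A\in\mathcal X$ put $U_\epsilon=Au_1+Bu_2$ and $\varrho_\epsilon(x)=-\frac1\pi\chi(x)\im U_\epsilon(x+i0)$. By the Cauchy--Pompeiu formula,
\begin{equation}\label{CP}
 \int\frac{dx\,\varrho_\epsilon(x)}{z-x}=\chi(z)U_\epsilon(z)+e_\epsilon(z),\qquad
 e_\epsilon(z)=-\frac1\pi\int d^2z'\,\frac{U_\epsilon\,\bar\partial\chi}{z-z'}\,.
\end{equation}
The function $e_\epsilon$ is bounded and continuous, and is holomorphic off the annulus $r/2\leq|z|\leq r$. It involves $U_\epsilon$ only on that annulus. Hence $e_\epsilon$, and with it the charge $\int\varrho_\epsilon=-\frac1\pi\int d^2z\,U_\epsilon\bar\partial\chi$, is obtained from $\mathbf A$ by a regular linear map.

Next, copy $\varrho_\epsilon$ to the resonance points $x_j=\frac n2-j$ with linear weights:
\begin{equation}
 \Lambda_\epsilon(x)=\sum_{j=0}^{n-1}\frac{n-j}{n}\big[\varrho_\epsilon(x-x_j)+\varrho_\epsilon(-x-x_j)\big]\in\HH_{\frac n2+\epsilon}.
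\end{equation}
When we compute its potential from (\ref{CP}), the sum telescopes and the terms with $\chi U_\epsilon$ drop out by (\ref{RH}). We are left with $(L*\Lambda_\epsilon)'=-q_\epsilon$ for $|x|<\frac n2+\epsilon$, where
\begin{equation}
 q_\epsilon(x)=\re\Big[\frac{n+1}{n}\,e_\epsilon\Big(x-\frac n2\Big)+\frac1n\,e_\epsilon\Big(\frac n2-x\Big)-e_\epsilon\Big(x-\frac n2-1\Big)\Big]-(x\to-x).
\end{equation}

Now let $\mathbf A$ be the pair that belongs to $\rho_\mu$. The difference $\eta=\rho_\mu-\Lambda_\epsilon$ vanishes for $|x|>(n-r)/2$, and satisfies $(L*\eta)'=q_\epsilon$ for $|x|<\mu$. This equation also holds for $|x|<n/2$, which needs an argument only if $\epsilon<0$. The function $q_\epsilon$ is real-analytic within distance $r/2$ of every $x_j$. Near $x_1,\ldots,x_{n-1}$ the function $Q$ built from $\eta$ thus has an analytic real part. By the reflection principle its imaginary part, proportional to $(2-T-T^{-1})\eta$, is analytic there too. Solving this difference equation with $\eta=0$ near $x_0$ and $x_n$ shows that $\eta$ is analytic within $r/2$ of every $x_j$. So is $L*\eta$, and the equation extends by analytic continuation.

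Let $\Lambda_0$ be built from the same $\mathbf A$, but with $X=Y=0$. Then $\tilde\rho=\eta+\Lambda_0$ lies in $\HH_{n/2}$ and obeys
\begin{equation}
 (L*\tilde\rho)'=q_\epsilon-q_0\quad\Big(|x|<\frac n2\Big),\qquad \int\tilde\rho=1+(n+1)\int(\varrho_0-\varrho_\epsilon).
\end{equation}
By sec.~\ref{sec:el} these data determine $\tilde\rho$ uniquely and continuously. Therefore
\begin{equation}\label{decomp}
 \rho_\mu=\rho_{n/2}+\mathcal D(X,Y)\mathbf A+\Lambda_\epsilon-\Lambda_0,
\end{equation}
where $\mathcal D:\mathcal X\to\HH_{n/2}$ is regular and $\mathcal D(0,0)=0$.

Insert (\ref{decomp}) into (\ref{udef}) and evaluate $u$ on the annulus $2r<|z|<3r$. The cutoff vanishes on this annulus and on its integer translates, so $\Lambda_\epsilon-\Lambda_0$ enters only through $e_\epsilon-e_0$. As an element of $L^2$ of the annulus, $u$ thus equals its critical value plus a regular linear function of $\mathbf A$ that vanishes at $X=Y=0$. Eq.~(\ref{AB}) gives $\mathbf A$ on the annulus. Cauchy's formula, averaged over the radius of the contour, then gives it for $|z|<r$. All these steps are bounded and respect parity and reality. The outcome is an equation in $\mathcal X$,
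\begin{equation}
 \mathbf A=\mathbf A_0(X,Y)+\mathcal M(X,Y)\mathbf A,\qquad\mathcal M(0,0)=0,
\end{equation}
with regular $\mathbf A_0$ and $\mathcal M$. For small $\epsilon$ it implies that $\mathbf A=(1-\mathcal M)^{-1}\mathbf A_0$ is regular.

Since $A(z)$ is even and $\epsilon^2=4XY$, the number $A(\epsilon)$ is regular as well, with constant term $A_n\neq0$. Eqs.~(\ref{dtdmu}) and (\ref{third}) become
\begin{equation}
 \epsilon\,\frac{dt}{d\epsilon}=-\frac{4(n+2)}{n+1}\,A(\epsilon)^2X,\qquad
 \epsilon\,\frac{d\ddot f}{d\epsilon}=\frac{2(n+1)}{n+2}\,\frac{Y}{A(\epsilon)^2}\,.
\end{equation}
For either sign of $\epsilon$, the operator $\epsilon\,d/d\epsilon$ multiplies $X^jY^l$ by $2\nu j+2(1-\nu)l$. Integrating from $\epsilon=0$ therefore divides each coefficient by a number not smaller than $2\nu$, which preserves convergence. Hence $t$ and $\ddot f$ are regular. Integrating $d\dot f=\ddot f\,dt$ and $df=\dot f\,dt$ in the same way shows that $f$ is regular.

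\begin{thebibliography}{99}
\small

\bibitem{Pestun} V.~Pestun, \textit{Localization of gauge theory on a four-sphere and supersymmetric Wilson loops}, Commun.\ Math.\ Phys.\ 313 (2012) 71, arXiv:0712.2824.

\bibitem{PW} K.~Pilch and N.~P.~Warner, \textit{$N=2$ supersymmetric RG flows and the IIB dilaton}, Nucl.\ Phys.\ B594 (2001) 209, hep-th/0004063.

\bibitem{BRZ} A.~Buchel, J.~G.~Russo and K.~Zarembo, \textit{Rigorous test of non-conformal holography: Wilson loops in $N=2^*$ theory}, arXiv:1301.1597.

\bibitem{RZ1} J.~G.~Russo and K.~Zarembo, \textit{Evidence for large-$N$ phase transitions in $N=2^*$ theory}, arXiv:1302.6968.

\bibitem{RZ2} J.~G.~Russo and K.~Zarembo, \textit{Massive $N=2$ gauge theories at large $N$}, arXiv:1309.1004.

\bibitem{HK} T.~J.~Hollowood and S.~P.~Kumar, \textit{Partition function of $N=2^*$ SYM on a large four-sphere}, JHEP 12 (2015) 016, arXiv:1509.00716.

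\bibitem{Z} K.~Zarembo, \textit{Strong-coupling phases of planar $N=2^*$ super-Yang-Mills theory}, arXiv:1410.6114.

\bibitem{CGZ} X.~Chen-Lin, J.~Gordon and K.~Zarembo, \textit{$N=2^*$ super-Yang-Mills theory at strong coupling}, JHEP 11 (2014) 057, arXiv:1408.6040.

\bibitem{RWZ} J.~G.~Russo, E.~Wid\'en and K.~Zarembo, \textit{$N=2^*$ phase transitions and holography}, arXiv:1901.02835.

\bibitem{RZ3} J.~G.~Russo and K.~Zarembo, \textit{Wilson loops in antisymmetric representations from localization in supersymmetric gauge theories}, arXiv:1712.07186.

\bibitem{ST} E.~B.~Saff and V.~Totik, \textit{Logarithmic potentials with external fields}, Springer (1997), sec.~II.4.

\bibitem{GK} I.~C.~Gohberg and M.~G.~Krein, \textit{Theory and applications of Volterra operators in Hilbert space}, AMS (1970).

\bibitem{Kostov} I.~K.~Kostov, \textit{$O(n)$ vector model on a planar random lattice: spectrum of anomalous dimensions}, Mod.\ Phys.\ Lett.\ A4 (1989) 217.

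\bibitem{EZ} B.~Eynard and J.~Zinn-Justin, \textit{The $O(n)$ model on a random surface: critical points and large order behaviour}, Nucl.\ Phys.\ B386 (1992) 558, hep-th/9204082.

\bibitem{CMZ} X.~Chen-Lin, D.~Medina-Rincon and K.~Zarembo, \textit{Quantum string test of nonconformal holography}, arXiv:1702.07954.

\bibitem{Watson} G.~N.~Watson, \textit{A treatise on the theory of Bessel functions}, Cambridge University Press (1944).

\bibitem{BBGHL} M.~Beccaria, M.~Bill\`o, F.~Galvagno, A.~Hasan and A.~Lerda, \textit{$N=2$ conformal SYM theories at large $N$}, arXiv:2007.02840.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, \textit{Inequalities}, Cambridge University Press (1952).

\bibitem{Niven} I.~Niven, \textit{Irrational numbers}, Mathematical Association of America (1956).

\end{thebibliography}

\end{document}
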